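\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Pe}{\mathcal P}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\Qs}{\mathcal Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathbb X}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{The complete Bethe Ansatz of a four-site spin chain\\ from hidden supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the $SU(2)$-symmetric spin-1/2 chain with four-site interactions that was found by Gombor and Pozsgay and named Y3 by Pozsgay and Vona. Its known Bethe Ansatz is restricted to even lengths, involves an auxiliary matrix eigenvalue problem, and was not shown to be complete. We prove that the model is equivalent to the $gl(2|1)$-symmetric doped spin-1 chain. The sites of that chain are groups of two or three spins, and its boundary twist is set by the total momentum. The equivalence is exact for every length $L\ge4$, apart from two explicit zero energy multiplets. It gives a Yang-Baxter structure for the model and closed rational Bethe equations for any number of particles. We prove that the polynomial form of these equations produces all non-zero energy levels and no spurious ones. We also express the free energy at every temperature through that of the doped chain.
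\end{abstract}

\section{Introduction and summary}

Integrable spin chains with nearest neighbour interactions have been studied since the work of Bethe \cite{Bethe}, and their algebraic background is well developed. A recent milestone is the proof that the Reshetikhin condition implies the Yang-Baxter equation \cite{SSI}. Less is known when the shortest dynamical charge spans three or more sites. Gombor and Pozsgay set up a framework for such medium range models \cite{GP}, and an algebraic construction of $R$-matrices appeared in \cite{MF}, but the list of solved examples is short.

The classification of $SU(2)$-symmetric four-site chains in \cite{GP} produced one new model. Pozsgay and Vona \cite{PV} called it Y3 and computed its coordinate Bethe Ansatz. They found an 8-vertex type free fermionic scattering matrix, obtained closed Bethe equations for two special branches, and reduced the other $N$-particle branches to a $2N\times2N$ generalized eigenvalue problem. The $N$-particle Ansatz was tested numerically for $N\le4$. They left several questions open: the Yang-Baxter structure of the chain, completeness, and a formulation suited to the thermodynamic limit. Odd lengths were not treated. We are not aware of later work on these questions, and our goal is to answer them.

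The paper is organized as follows. The rest of this Section summarizes the results, their relation to earlier work, and the remaining problems. Section \ref{sec:model} defines the model and states the theorems. Sections \ref{sec:local}--\ref{sec:susy} establish the mapping to the supersymmetric chain. Section \ref{sec:bethe} treats the Bethe equations, and Section \ref{sec:tdl} the thermodynamic limit. Examples are given in Appendix \ref{app}.

\subsection{A non-technical summary of this work}

Let us read a spin state from left to right. If the next two spins form a triplet, we call them a \emph{dimer}. If they form a singlet, we attach the following spin and call the three spins a \emph{trimer}. A dimer has three states and a trimer has two. Our findings are the following.

\begin{itemize}
\item In terms of these five states the Hamiltonian has nearest neighbour interactions, and it conserves the number of trimers.
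\item The five states form a representation of $gl(2|1)$, with the trimers as fermions. The nearest neighbour Hamiltonian is the integrable one for this representation.
\item On a ring there is no preferred place to start reading. Summing over all groupings nevertheless counts the states correctly, apart from two zero energy multiplets.
\item The matrix problem of \cite{PV} is replaced by one scalar equation for each trimer. The resulting Bethe equations are complete, for even and odd lengths.
\end{itemize}

\subsection{Earlier results and the status of the derivations}

The $gl(2|1)$ chain, its $R$-matrix, its untwisted Bethe equations and its thermodynamics are due to Frahm, Pfannm\"uller and Tsvelik \cite{FPT,Frahm}. It is a doped version of the Takhtajan-Babujian chain \cite{TB}, obtained by fusion \cite{KRS}. Mappings between objects of different lengths are known from the folded XXZ model and the hard rod deformations \cite{rods}. Length-changing supersymmetries of other chains were found in \cite{dyn}. The new results here are the equivalence with Y3, its exact form on the ring, and the completeness statement.

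The proof of completeness uses a theorem of Chernyak, Leurent and Volin \cite{CLV}, which builds on \cite{MTV}. We state it in Subsection \ref{sec:CLV}. It concerns the defining representation, with generic twist or no twist. We need a fused representation and a partially degenerate twist, and we supply both steps.

No computer calculation is used. Subsection \ref{sec:gs} relies on the string hypothesis. It is not rigorous, and nothing else depends on it.

\subsection{Discussion and outlook}

\paragraph{The solution of model Y3.} The two special branches of \cite{PV} are the states without trimers. They form two copies of the spin-1 Takhtajan-Babujian chain, one for each dimer covering. The trimers are domain walls between the coverings. According to the string hypothesis they are gapped in the antiferromagnet $-H$, which is then both dimerized and critical.

\paragraph{Open problems.} Our transfer matrices act on the spin chain through a non-local map, and we do not prove that their higher charges are local in the original spins. The multiplicities of the levels equal those of the doped chain, but we do not prove that a solution of the Bethe equations describes only one multiplet. It would also be interesting to find anisotropic and $SU(d)$ versions of the mapping.

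\section{The model and the main statements}
\label{sec:model}

We consider the periodic chain on $\mathcal H=(\C^2)^{\otimes L}$, $L\ge4$, with
\begin{equation}
H=\sum_{j=1}^L\big[(\Pe_{j,j+3}-1)(\Pe_{j+1,j+2}-1)-(\Pe_{j,j+2}-1)\big],
\end{equation}
where $\Pe_{j,k}$ exchanges two spins. Clearly $H\ge0$, and the fully polarized states have zero energy. We label the momentum by $\omega=e^{iP}$, with $\omega^L=1$.

\subsection{Tilings}

We write tensor products as words in vectors $a,b,\ldots\in\C^2$. Let $\br{ab}$ be the antisymmetric bilinear form with $\br{\up\dn}=1$, and let $s=\up\dn-\dn\up$. Then
\begin{equation}\label{schouten}
ab-ba=\br{ab}\,s .
\end{equation}
The dimer and trimer states are
\begin{equation}
F_{ab}=\tfrac12(ab+ba),\qquad \psi_a=s\,a .
\end{equation}
They span a five dimensional space $W$.

A \emph{tiling} is a partition of the ring into intervals of length 2 and 3. If it has $n$ tiles and $M$ of them are trimers, then $L=2n+M$ and $n\ge2$. To each tiling we attach the tensor product of the state spaces of its tiles. Let $\K$ be the orthogonal direct sum of these spaces. Each summand is a subspace of $\mathcal H$, and adding the components defines a map
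\begin{equation}
\Phi:\K\to\mathcal H .
\end{equation}
It commutes with translations and with $SU(2)$.

Let $\V=\C^{2|1}$ be spanned by $\up,\dn$ and an odd unit vector $\phi_0$. Its graded permutation is denoted by $P$. The assignment $\psi_a\mapsto \phi_0a+a\phi_0$ identifies $W$ isometrically with the graded symmetric square of $\V$. On $W\otimes W\subset\V^{\otimes4}$ let $\PP$ be the graded exchange of the two factors $W$. Let $\XX$ be $P_{23}$ followed by the projection back to $W\otimes W$. We define the Hermitian operator
\begin{equation}\label{htilde}
\tilde h=3+\PP-4\XX .
\end{equation}
Explicitly,
\begin{equation}\label{hexp}
\begin{aligned}
\tilde h(F_{aa}F_{bb})&=3F_{aa}F_{bb}+F_{bb}F_{aa}-4F_{ab}F_{ab},\\
\tilde h(F_{aa}\psi_b)&=3F_{aa}\psi_b+\psi_bF_{aa}-2F_{ab}\psi_a-2\psi_aF_{ab},\\
\tilde h(\psi_aF_{bb})&=3\psi_aF_{bb}+F_{bb}\psi_a-2\psi_bF_{ab}-2F_{ab}\psi_b,\\
\tilde h(\psi_a\psi_b)&=4\psi_a\psi_b-2\psi_b\psi_a .
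\end{aligned}
\end{equation}
These formulas determine $\tilde h$, because the $F_{aa}$ span the triplet. Up to normalization, a chemical potential and sign conventions, $\tilde h$ is the density of \cite{FPT}. It preserves the total length of two tiles. We let $\tilde H$ be the sum of $\tilde h$ over the $n$ junctions of a tiling, which is an operator on $\K$.

\subsection{Our results}

\noindent{\bf Theorem 1.} {\it For every $L\ge4$ we have $H\Phi=\Phi\tilde H$. The kernel of $\Phi$ and the orthogonal complement of its image are single $SU(2)$ multiplets of zero energy, with the following spins:}
\begin{center}
\begin{tabular}{c|c|c}
 & $\ker\Phi$ & $(\mathrm{im}\,\Phi)^\perp$\\ \hline
$L$ even & $L/2$ & $L/2-1$\\
$L$ odd & $L/2-1$ & $L/2$
\end{tabular}
\end{center}
{\it In particular, $H$ and $\tilde H$ have the same non-zero levels, with the same multiplicities, spins and momenta. At momentum $\omega$ the operator $\tilde H$ is the logarithmic derivative of a commuting family of $gl(2|1)$ transfer matrices, with the fermionic twist}
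\begin{equation}\label{kappa}
\kappa=(-1)^{L-1}\omega .
\end{equation}

The corresponding Bethe equations involve $N$ roots $x_j$ and $M$ roots $y_a$:
\begin{equation}\label{BE}
\begin{aligned}
\Big(\frac{x_k+1}{x_k-1}\Big)^{\frac{L-M}{2}}&=\prod_{j\ne k}\frac{x_k-x_j+1}{x_k-x_j-1}\;\prod_{a=1}^M\frac{x_k-y_a-\frac12}{x_k-y_a+\frac12},\\
\prod_{j=1}^N\frac{y_a-x_j+\frac12}{y_a-x_j-\frac12}&=(-1)^{L-1}\omega,\qquad\qquad
\prod_{j=1}^N\frac{x_j-1}{x_j+1}=\omega^2 .
\end{aligned}
\end{equation}
Here $M\equiv L$ modulo 2, and the energy is
\begin{equation}\label{Eroots}
E=\sum_{j=1}^N\frac{4}{1-x_j^2}.
\end{equation}

A completeness statement has to include singular roots, so we use a polynomial form of these equations. We write $f^\pm(u)=f(u\pm\frac12)$, and similarly $f^{\pm\pm}(u)=f(u\pm1)$. A \emph{solution} consists of an integer $n\ge2$, a monic polynomial $Y$, and a two dimensional space $\Qs$ of polynomials with basis $Q,\tilde Q$, such that
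\begin{align}
&\Wr:=Q^+\tilde Q^--Q^-\tilde Q^+\ \propto\ (u^2-\tfrac14)^n\,Y,\label{S1}\\
&Y\ \text{divides}\ f^+-\kappa f^-\ \text{for all } f\in\Qs,\label{S2}\\
&u^n\ \text{divides}\ T:=Q^{++}\tilde Q^{--}-Q^{--}\tilde Q^{++},\label{S3}\\
&f(1)=\omega^2f(-1)\ \text{for all } f\in\Qs .\label{S4}
\end{align}
Its energy is
\begin{equation}\label{EQ}
E=2\left(\frac{f'(1)}{f(1)}-\frac{f'(-1)}{f(-1)}\right),
\end{equation}
where $f\in\Qs$ and $f(1)\ne0$. We will see that such an $f$ exists and that its choice does not matter.

\bigskip
\noindent{\bf Theorem 2.} {\it Fix $L\ge4$ and $\omega$, and let $\kappa$ be given by \eqref{kappa}. The non-zero eigenvalues of $H$ with momentum $\omega$ are exactly the non-zero energies of the solutions with}
\begin{equation}\label{lengths}
2n+\deg Y=L\quad(\kappa\ne1),\qquad\qquad 2n+\deg Y\in\{L,L-1,L-2\}\quad(\kappa=1).
\end{equation}
{\it Every regular set of roots of \eqref{BE} with $L-M\ge4$ defines a solution, with the energy \eqref{Eroots}.}

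\bigskip
Here ``regular'' means that the $x_j$ are distinct, the $y_a$ are distinct, and no numerator or denominator in \eqref{BE} vanishes. The three lengths in \eqref{lengths} come from the supersymmetry, which is unbroken for $\kappa=1$. Its multiplets connect chains of three consecutive lengths.

Finally, for real $\beta,h$ and $t>0$ let
\begin{equation}
\Xi(t)=\lim_{n\to\infty}\Big[\mathrm{Tr}_{W^{\otimes n}}\ t^M e^{-\beta\sum_{i<n}\tilde h_{i,i+1}+hS^z}\Big]^{1/n}
\end{equation}
be the grand partition function per site of the doped chain.

\bigskip
\noindent{\bf Theorem 3.} {\it We have $\lim_{L\to\infty}(\mathrm{Tr}\,e^{-\beta H+hS^z})^{1/L}=1/t$, where $t$ is the unique positive root of $t^2\,\Xi(t)=1$.}

\section{Solution of model Y3 -- dimers and trimers}
\label{sec:local}

In this Section we prove that $H\Phi=\Phi\tilde H$.

\subsection{Rewriting the Hamiltonian}

The antisymmetrizer of three spins 1/2 vanishes. This can be written as
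\[
1-\Pe_{13}=\Pe_{12}(1-\Pe_{23})+\Pe_{23}(1-\Pe_{12}).
\]
Collecting the terms of $H$ according to their rightmost factor, we get
\begin{equation}
H=\sum_kH_k,\qquad H_k=(\Pe_{k-1,k}+\Pe_{k+1,k+2}+1-\Pe_{k-1,k+2})(1-\Pe_{k,k+1}).
\end{equation}
Thus $H_k$ first contracts the two spins on the bond $(k,k+1)$.

Write $s=s^{\alpha\beta}\alpha\beta$, with summation over $\alpha,\beta\in\{\up,\dn\}$. The contraction rules are
\begin{equation}\label{contr}
s^{\alpha\beta}\br{\alpha\beta}=2,\qquad s^{\alpha\beta}\br{a\alpha}\,\beta=-a,\qquad s^{\alpha\beta}\alpha\,\br{\beta a}=-a .
\end{equation}
They give $\Pe_{12}(as)=as+sa$ and $\Pe_{23}(sb)=sb+bs$. Introduce the four-site vector $\nu=s^{\alpha\beta}\alpha s\beta$, which satisfies
\begin{equation}\label{nu}
\br{ab}\,\nu=asb-bsa .
\end{equation}
The action of $H_k$ on the sites $k-1,\dots,k+2$ is then
\begin{equation}
H_k(a\,c\,d\,b)=\br{cd}\,G(a,b),\qquad G(a,b)=sab+2asb+abs+\br{ab}\,\nu .
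\end{equation}
From \eqref{contr} we also obtain
\begin{equation}\label{Gs}
\begin{aligned}
s^{\alpha\beta}G(a,\alpha)\,\beta&=sas+2ass+a\nu-\nu a,\\
s^{\alpha\beta}\alpha\,G(\beta,a)&=sas+2ssa+\nu a-a\nu .
\end{aligned}
\end{equation}

\subsection{The two-tile problem}

Let us act with $H$ on a state of a fixed tiling. The bond inside a dimer gives zero. We assign every other bond to a junction between two tiles. A junction receives
\begin{itemize}
\item the bond between the two tiles,
\item the second bond of the left tile, if that tile is a trimer,
\item the first bond of the right tile, if that tile is a trimer.
\end{itemize}
Each of these $H_k$ acts within the two tiles.

The contribution of a single junction is in general not a combination of two-tile states. We repair this by a telescoping term. Define
\begin{equation}
K(F_{ab})=0,\qquad K(\psi_a)=2(sa+as),
\end{equation}
and add $K(w)w'-wK(w')$ to the junction between the tile states $w$ and $w'$. These terms cancel around the ring. We now show that the total contribution of the junction is $\tilde h(ww')$.

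\paragraph{Two dimers.} For $ww'=aa\,bb$ we get $\br{ab}G(a,b)$. Using \eqref{nu} and \eqref{schouten}, this equals
\begin{align*}
&(ab-ba)ab+3a(ab-ba)b+ab(ab-ba)-b(ab-ba)a\\
&\qquad=3aabb+bbaa-(ab+ba)(ab+ba).
\end{align*}

\paragraph{A dimer and a trimer.} For $ww'=aa\,sb$ we get
\begin{align*}
-G(a,a)b+2aG(a,b)-2aa(sb+bs)&=-saab+aasb+2\br{ab}\,a\nu\\
&=-saab+3aasb-2absa .
\end{align*}
By \eqref{schouten}, $2absa=(ab+ba)sa+s(ab-ba)a$. The result is therefore
\[
3aa\,sb+sb\,aa-(ab+ba)\,sa-sa\,(ab+ba).
\]

\paragraph{A trimer and a dimer.} For $ww'=sa\,bb$ we use \eqref{Gs} and get
\begin{align*}
&\br{ab}\,s^{\alpha\beta}\alpha\,G(\beta,b)-G(a,b)b+2(sa+as)bb\\
&\qquad=\br{ab}\,(2ssb+sbs-b\nu)+sabb-absb\\
&\qquad=2s(ab-ba)b+sb(ab-ba)-b(asb-bsa)+sabb-absb\\
&\qquad=3sa\,bb+bb\,sa-sb\,(ab+ba)-(ab+ba)\,sb .
\end{align*}

\paragraph{Two trimers.} For $ww'=sa\,sb$ the first two of the three bonds give minus the sum of the two lines of \eqref{Gs}, followed by $b$. The total is
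\[
-2(sas+ass+ssa)b+2sG(a,b)+2assb-2sabs=4sa\,sb-2sb\,sa .
\]

These are the four lines of \eqref{hexp}. Summing over the junctions we obtain $H\Phi=\Phi\tilde H$.

\section{Solution of model Y3 -- the periodic chain}
\label{sec:ring}

Different tilings need not be orthogonal in $\mathcal H$. We determine the kernel of $\Phi$ by computing their overlaps.

\subsection{Overlaps}

Suppose that two different tilings share a tile boundary. Moving to the right from there, we reach a site where one tiling starts a dimer and the other a trimer. On the next two sites one state is a triplet and the other a singlet, so the overlap vanishes.

Suppose now that they share no boundary. Then every tile of one tiling contains exactly one boundary of the other. Indeed, if it contained none, the other tiling would have a tile of length at least 4. If it contained two, the other tiling would have a tile of length 1. The common refinement therefore cuts each tile into two \emph{pieces}, of length 1 or 2.

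A piece of length 2 is the beginning of a trimer in one tiling and the end of a trimer in the other. In the first tiling it carries the normalized singlet $\hat s$, so we may project onto $\hat s$ in the second tiling too. By \eqref{contr} this replaces $\hat sa$ by $-\frac12a\hat s$. Hence the overlap is the scalar product of the spins on the pieces of length 1, times $-\frac12$ for each piece of length 2.

We encode this rule as follows. Consider all partitions of the ring into an even number of pieces of length 1 or 2, together with one of the two ways of pairing neighbouring pieces. A short piece carries $\C^2$, and a long piece carries the single state $\hat s$. Let $\mathcal E$ be the orthogonal sum of the resulting spaces, and let $\Gamma$ be the unitary involution that switches the pairing. We define an isometry $\iota:\K\to\mathcal E$ by cutting every tile into a pair of pieces:
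\begin{equation}\label{iota}
F_{ab}\mapsto\tfrac12(a\otimes b+b\otimes a),\qquad \hat sa\mapsto\tfrac1{\sqrt2}(\hat s\otimes a-a\otimes\hat s).
\end{equation}
The operator $\iota^\dagger\Gamma\iota$ connects exactly the tilings without a common boundary. A long piece occurs once on the left and once on the right of a pair, so it contributes $-\frac12$. Therefore
\begin{equation}
\Phi^\dagger\Phi=1+\iota^\dagger\Gamma\iota,\qquad \|\Phi\xi\|^2=\tfrac12\|(1+\Gamma)\iota\xi\|^2 .
\end{equation}

\subsection{The exceptional multiplets}

Let $\Phi\xi=0$ and $\eta=\iota\xi$. Then $\Gamma\eta=-\eta$, so the components of $\eta$ for the two pairings agree up to a sign. The constraints that follow from \eqref{iota} thus hold for \emph{any} two neighbouring pieces:
\begin{itemize}
\item two short pieces are in a symmetric state,
\item exchanging a long and a short piece changes the component by at most a sign,
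\item a component with two neighbouring long pieces vanishes.
\end{itemize}
If there are two long pieces, we can move them next to each other, so the component is zero. Only $M=0$ remains for even $L$, and only $M=1$ for odd $L$. In both cases $\eta$ is determined by one component, which is totally symmetric in its $L$ or $L-2$ spins. Hence $\ker\Phi$ is at most one multiplet, of spin $L/2$ or $L/2-1$, respectively.

This multiplet does occur. For even $L$, take the difference of the two dimer tilings with all spins up. For odd $L$, take the sum over the $L$ positions of a single trimer $\psi_\up$ among dimers $F_{\up\up}$; its image is a telescoping sum. By \eqref{hexp} both vectors are annihilated by $\tilde H$.

To count the states of $\K$ we single out the tile that covers site 1:
\begin{equation}
\sum_Lt^L\dim\K=\frac{2\cdot3t^2+3\cdot2t^3}{1-3t^2-2t^3}=-t\frac{d}{dt}\log\big[(1-2t)(1+t)^2\big].
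\end{equation}
Thus $\dim\K=2^L+2(-1)^L$. It follows that $(\mathrm{im}\,\Phi)^\perp$ has dimension $L-1$ for even $L$, and $L+1$ for odd $L$.

For odd $L$ every tiling contains a singlet, so this space is the fully polarized multiplet. For even $L$, consider the magnon $\sum_j(-1)^j\sigma_j^-|\up\cdots\up\rangle$. It is orthogonal to the two dimer tilings. It is also orthogonal to the other tilings, which contain at least two down spins. Its multiplet has spin $L/2-1$ and thus fills the space. The one-magnon energy is $4\sin^2P$, so its energy is zero.

This proves Theorem 1, except for its last sentence.

\section{Solution of model Y3 -- the transfer matrices}
\label{sec:susy}

\subsection{Fusion}

We recall the fusion construction \cite{KRS,FPT} in a form that we also need later. Take an auxiliary chain $\V^{\otimes m}$ with inhomogeneities $\vartheta_i$ and a diagonal twist $g$. Set $\varphi(u)=\prod_i(u-\vartheta_i)$ and
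\begin{equation}
\begin{gathered}
\mathcal M_0(u)=g_0\,(u-\vartheta_m-\tfrac12+P_{0m})\cdots(u-\vartheta_1-\tfrac12+P_{01}),\\
t_1(u)=\str_0\,\mathcal M_0(u),\qquad t_2(u)=\str_{00'}\,\tfrac12(1+P_{00'})\,\mathcal M_0(u)\mathcal M_{0'}(u+1).
\end{gathered}
\end{equation}
All these transfer matrices commute, by the Yang-Baxter equation for $u+P$. Unless stated otherwise, $g=\mathrm{diag}(1,1,\kappa)$.

Let $m=2n$, and choose $\vartheta_{2i}=\theta_i+\frac12$ and $\vartheta_{2i-1}=\theta_i-\frac12$. With $v=u-\theta_i$, a pair of sites contributes a factor of the form $(v-1+P_{01})(v+P_{02})$. Since $P_{01}P_{02}=P_{02}P_{12}=P_{12}P_{01}$, this factor preserves $W\subset\V\otimes\V$. It acts as
\begin{equation}\label{fusion}
\begin{aligned}
&v\,(v-1+P_{01}+P_{02})&&\text{on } W,\\
&(v-1)(v+P_{01}+P_{02})&&\text{on } W'=(\V\otimes\V)/W .
\end{aligned}
\end{equation}
Therefore $t_1$ and $t_2$ are block triangular. Each of the $2^n$ diagonal blocks has $W$ or $W'$ at every position. We call $W^{\otimes n}$ the \emph{pure} block and the others \emph{mixed}.

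Between the symmetrizers of the spaces $00'$ and $12$ we have
\[
(u-1+P_{01}+P_{02})(u+P_{0'1}+P_{0'2})=u(u-1)+4u\XX+2\PP .
\]
For $\theta_i=0$, the pure block thus gives $t_2(u)=[u(u+1)^2(u+2)]^n\,\tau(u)$, where
\begin{equation}\label{R}
\tau(u)=\str_0\ g_0R_{0n}(u)\cdots R_{01}(u),\qquad R(u)=\frac{u(u-1)+4u\XX+2\PP}{(u+1)(u+2)} .
\end{equation}
Here the auxiliary space is $W$, on which $g$ multiplies the trimers by $\kappa$. The matrix $R$ is the fused solution of the Yang-Baxter equation. It satisfies $R(0)=\PP$, and $\PP\XX=\XX$ gives $-2\PP R'(0)=\tilde h$. As usual, it follows that
\begin{equation}\label{logder}
-2\,\tau(0)^{-1}\tau'(0)=\sum_{i=0}^{n-1}\tau(0)^{i}\,\tilde h_{12}\,\tau(0)^{-i}.
\end{equation}

\subsection{The momentum as a twist}

Let $w=w_1\cdots w_n$ be a word of tile states, with lengths $|w_i|$ adding up to $L$. Denote by $[w]_j\in\K$ the state in which $w_1$ starts at site $j$. The vectors $|w\rangle=\sum_j\omega^j[w]_j$ span the sector with momentum $\omega$. The only relations among them come from the choice of the first tile:
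\begin{equation}
|Cw\rangle=|w\rangle,\qquad C(w_1\cdots w_n)=\omega^{|w_n|}\,w_nw_1\cdots w_{n-1}.
\end{equation}
We have $C^n=\omega^L=1$. Hence the sector of $\K$ with given $\omega$ and $M$ is the eigenspace $C=1$ among the states of $W^{\otimes n}$ with $M$ fermions. On it $\tilde H$ acts as $\sum_iC^i\tilde h_{12}C^{-i}$.

The operator $\tau(0)$ also moves $w_n$ to the front. It gives the factor 1 if $w_n$ is a dimer, and $(-1)^{M-1}\kappa$ if it is a trimer. Since $M\equiv L$ modulo 2, the choice \eqref{kappa} gives $\tau(0)=\omega^{-2}C$. Comparing with \eqref{logder}, the sector is described by
\begin{equation}\label{sector}
\tau(0)=\omega^{-2},\qquad \tilde H=-2\,\tau(0)^{-1}\tau'(0).
\end{equation}
This completes the proof of Theorem 1.

The space $\ker\Phi$ consists of all states of $\K$ with a certain spin and momentum, so it is invariant under $\tau(u)$. Therefore $\Phi$ carries the family $\tau(u)$ to $\mathrm{im}\,\Phi$. Extending it by the identity on the missing multiplet, we get commuting operators on $\mathcal H$ whose logarithmic derivative gives $H$.

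\section{Solution of model Y3 -- the Bethe equations}
\label{sec:bethe}

In this Section we prove Theorem 2. We first describe the spectrum of the auxiliary chain $\V^{\otimes m}$, and then we identify the eigenvalues of the pure block.

\subsection{The auxiliary chain}
\label{sec:CLV}

A \emph{$Q$-system} consists of a monic polynomial $Y$ and a two dimensional space $\Qs$ of entire functions with the following properties. A suitable basis has $\Wr=\varphi Y$, and
\[
A_f=(f^+-\kappa f^-)/Y
\]
is entire for every $f\in\Qs$. With $T$ as in \eqref{S3}, we have the identity
\begin{equation}\label{TQ}
Tf=\Wr^+f^{--}+\Wr^-f^{++},\qquad f\in\Qs .
\end{equation}
For a non-zero $f\in\Qs$ define
\[
\lambda_1=\varphi^+\frac{f^{--}}{f},\qquad \lambda_2=\varphi^-\frac{f^{++}Y^-}{fY^+},\qquad \lambda_3=\kappa\varphi^-\frac{Y^-}{Y^+},
\]
and form the standard eigenvalue expressions \cite{Tsuboi}
\begin{equation}
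\Lambda_1=\lambda_1+\lambda_2-\lambda_3,\qquad \Lambda_2=\lambda_1\lambda_1^{++}+(\lambda_1+\lambda_2)(\lambda_2-\lambda_3)^{++}.
\end{equation}
We have $\lambda_1+\lambda_2=T/Y^+$ by \eqref{TQ}, and $\lambda_2-\lambda_3=\varphi^-Y^-A_f^+/f$. This gives
\begin{align}
\Lambda_1&=\frac{T-\kappa\Wr^-}{Y^+}=\frac{\varphi^+f^{--}+\varphi^-Y^-A_f^+}{f},\label{L1}\\
\Lambda_2&=(\Lambda_1+\lambda_3)\Lambda_1^{++}-\kappa^{-1}\varphi(u+\tfrac32)\lambda_3\label{L2a}\\
&=\varphi^+\,\frac{\varphi(u+\frac32)f^{--}+T\,A_f(u+\frac32)}{f^{++}} .\label{L2b}
\end{align}
In particular, $\Lambda_1$ and $\Lambda_2$ do not depend on $f$.

We use the following result of \cite{CLV}, specialized to $gl(2|1)$. In the notation of that paper, $Y=Q_{\varnothing|1}$ and $\Qs$ is spanned by the $Q_{a|1}$. The weight $(m_1,m_2,M)$ counts the states $\up,\dn,\phi_0$. The inhomogeneities are arbitrary, and their order does not affect the eigenvalues.

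\begin{itemize}
\item[(a)] Let $g=\mathrm{diag}(e^{-\epsilon},e^{\epsilon},\kappa)$ have distinct entries. The joint eigenvalues of $t_1,t_2$ at weight $(m_1,m_2,M)$ are exactly the pairs $\Lambda_1,\Lambda_2$ of the $Q$-systems with $\deg Y=M$ and $\Qs=\mathrm{span}(e^{\epsilon u}q_1,e^{-\epsilon u}q_2)$, where $q_1,q_2$ are polynomials of degrees $m_2+M$ and $m_1+M$.
\item[(b)] Let $g=1$ and $m_1\ge m_2\ge1$. The joint eigenvalues on the $gl(2|1)$ highest weight vectors of weight $(m_1,m_2,M)$ are exactly those of the polynomial $Q$-systems with $\deg Y=M$ and with a basis of degrees $m_2+M$ and $m_1+M+1$. There are finitely many such systems.
\end{itemize}

\subsection{The partially degenerate twist}

\noindent{\bf Lemma.} {\it Let $g=\mathrm{diag}(1,1,\kappa)$ with $\kappa\ne0,1$. The joint eigenvalues of $t_1,t_2$ on the states with $M$ fermions are exactly those of the polynomial $Q$-systems with $\deg Y=M$. There are finitely many such systems.}

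\medskip
\noindent{\it Proof.} The functions in (a) lie in the space $\mathcal F_\epsilon$ of solutions of $(\partial_u^2-\epsilon^2)^df=0$, for a large fixed $d$. This space has a basis that is continuous in $\epsilon$, and $\mathcal F_0$ consists of polynomials.

The joint spectrum of a commuting family of matrices is continuous. A joint eigenvalue at $\epsilon=0$ is thus a limit of eigenvalues described by (a). The Grassmannian is compact, so along a subsequence the spaces $\Qs_\epsilon$ converge to a two dimensional space $\Qs\subset\mathcal F_0$. Its Wronskian is non-zero. Hence the polynomials $Y_\epsilon$, suitably normalized, have a non-zero limit $Y$. The $A_f$ remain entire by Hurwitz's theorem. We obtain a polynomial $Q$-system with the given eigenvalues.

To find its degree we expand at large $u$. The definition of $t_1$ gives
\[
t_1/\varphi^-=2-\kappa+\big(m+(\kappa-1)M\big)/u+O(u^{-2}).
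\]
The expansion of $\Lambda_1/\varphi^-$ is the same, with $\deg Y$ in place of $M$. Since $\kappa\ne1$, we get $\deg Y=M$.

Conversely, take a polynomial $Q$-system. The operator $Df=f^+-\kappa f^-$ is invertible on $\mathcal F_\epsilon$ for small $\epsilon$, and it preserves degrees. We can write $\Qs=D^{-1}\mathrm{span}(YA,YB)$ with monic polynomials $A,B$ of degrees $k<l$. Choose $c_\epsilon=O(\epsilon^{k-l})$ so that the coefficient of $u^l$ in $e^{2\epsilon u}(B+c_\epsilon A)$ vanishes. The higher Taylor terms are then $O(\epsilon)$, uniformly on compact sets. Let $B_\epsilon$ be the Taylor polynomial of degree $l-1$. Then $e^{-\epsilon u}B_\epsilon-c_\epsilon e^{\epsilon u}A\to B$, and so
\[
\Qs_\epsilon=D^{-1}\mathrm{span}(Ye^{\epsilon u}A,\ Ye^{-\epsilon u}B_\epsilon)\longrightarrow\Qs .
\]
The Wronskian of $\Qs_\epsilon$ is a polynomial divisible by $Y$. Its degree is at most $k+l-1+2M$, which is the degree of its limit $\varphi Y$. Therefore $(\Qs_\epsilon,Y)$ is a $Q$-system as in (a), for a polynomial $\varphi_\epsilon\to\varphi$ of degree $m$. It gives a normalized eigenvector with $M$ fermions. A limit point of these vectors is the eigenvector we need.

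For finiteness, we show that the eigenvalues determine the $Q$-system. Equation \eqref{L2a} is linear in $\lambda_3$. Its coefficient $\Lambda_1^{++}-\kappa^{-1}\varphi(u+\frac32)$ has the leading term $-\kappa^{-1}(1-\kappa)^2u^m\neq0$. Hence $\Lambda_1,\Lambda_2$ determine $\lambda_3$, then $Y$, and then $T$. Finally, $\Qs$ is the space of polynomial solutions of \eqref{TQ}. \hfill$\square$

\subsection{Every level comes from a solution}

Now let $m=2n$ and $\varphi=(u^2-\frac14)^n$, and consider a polynomial $Q$-system.

\paragraph{Common zeros.} Let $v$ be a common zero of all $f\in\Qs$. Then $\Wr(v\pm\frac12)=0$. If $v\ne0,-1$, this forces $Y(v+\frac12)=0$, and by \eqref{S2} the point $v+1$ is also a common zero. There are only finitely many common zeros, so $v$ is a non-positive integer. Moving to the left, we find in the same way that $v$ is a non-negative integer. Thus \emph{the only possible common zero is $0$}.

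In particular, some $f\in\Qs$ has $f(1)\ne0$. If $0$ is a common zero, then $Y(\pm\frac12)\ne0$, because otherwise $\pm1$ would be a common zero too.

\paragraph{The energy.} Assume \eqref{S3} and take $f(1)\neq0$. We have $\varphi^+\varphi(u+\frac32)=[u(u+1)^2(u+2)]^n$, so \eqref{L2b} gives
\begin{equation}\label{taueig}
\frac{\Lambda_2(u)}{[u(u+1)^2(u+2)]^n}=\frac{f(u-1)}{f(u+1)}+O(u^n).
\end{equation}
On the pure block the left side is the eigenvalue of $\tau(u)$. Since $n\ge2$, the two relations \eqref{sector} become \eqref{S4} and \eqref{EQ}. The left side does not depend on $f$, and so neither does \eqref{EQ}.

\paragraph{The case $\kappa\ne1$.} By Theorem 1, a non-zero level of $H$ comes from a joint eigenvector in the pure block. By the Lemma it has a $Q$-system with $\deg Y=M=L-2n$. On the pure block $u^n$ divides $\Lambda_1$, by \eqref{fusion}. It also divides $\Wr^-$, so \eqref{L1} gives \eqref{S3}. We have obtained a solution with the correct energy.

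\paragraph{The case $\kappa=1$.} The transfer matrices now commute with $gl(2|1)$. The space $W^{\otimes n}$ is a direct sum of irreducible multiplets. The totally symmetric one has zero energy, because $\PP=\XX=1$ on it. Every other multiplet has a highest weight $(m_1,m_2,M')$ with $m_2\ge1$. It is typical, and its states have exactly the fermion numbers $M'$, $M'+1$ and $M'+2$. We apply (b) to its highest weight vector and argue as above. This gives a solution with $\deg Y=M'$, in agreement with \eqref{lengths}.

\subsection{Every solution gives a level}

Take a solution with $E\ne0$, and write $M=\deg Y$. If $\Qs$ contained a constant, \eqref{EQ} would give $E=0$. So for $\kappa=1$ all degrees in $\Qs$ exceed $M$, by \eqref{S2}, and (b) applies. For $\kappa\ne1$ the Lemma applies. Thus $\Lambda_1,\Lambda_2$ is a joint eigenvalue of the auxiliary chain. In the following we work in the space with $M$ fermions if $\kappa\ne1$, and in the highest weight space of (b) if $\kappa=1$.

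It remains to show that the eigenvalue occurs in the pure block. Then \eqref{taueig}, \eqref{sector} and Theorem 1 give the level. For $\kappa=1$ we take the member of the multiplet with $L-2n$ fermions.

\paragraph{Case I: no common zero.} Choose $f\in\Qs$ with $f(0)\ne0$. By \eqref{L1},
\[
\Lambda_1(1)f(1)=\varphi(\tfrac32)f(0)\ne0 .
\]
On every mixed block $t_1(1)=0$, by \eqref{fusion}. Hence the eigenvalue occurs in the pure block.

\paragraph{Case II: a common zero at the origin.} We deform the solution to generic inhomogeneities. Take $Q,\tilde Q$ monic with $\deg Q=N<\deg\tilde Q$, and with no term $u^N$ in $\tilde Q$. Introduce also $p=\prod_{i=1}^n(u-\theta_i)$. We treat the coefficients of $Q,\tilde Q,Y,p$ as variables. Since $N+\deg\tilde Q-1=2n+M$, there are $3n+2M$ of them. If $\kappa\ne1$, we let $\kappa$ be one more variable; otherwise it stays equal to 1.

We impose the $2M+2n$ polynomial equations
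\begin{equation}\label{deform}
Y\mid Q^+-\kappa Q^-,\qquad Y\mid\tilde Q^+-\kappa\tilde Q^-,\qquad p\mid\Wr^+,\qquad p\mid T .
\end{equation}
Our solution satisfies them with $p=u^n$. Let $Z$ be an irreducible component through this point. By counting equations, $\dim Z$ is at least the number of parameters $(p,\kappa)$ that we vary.

Consider points of $Z$ near our solution. Some $f\in\Qs$ has $f^{++}$ coprime to $p$, so \eqref{TQ} gives $p\mid\Wr^-$. The first two conditions in \eqref{deform} give $Y\mid\Wr$. The polynomials $p^+,p^-,Y$ are pairwise coprime, because $Y(\pm\frac12)\ne0$ at the starting point. Comparing degrees we get $\Wr\propto p^+p^-Y$. Thus each nearby point is a $Q$-system for $\varphi=p^+p^-$, and it gives a joint eigenvalue. Moreover, \eqref{L1} shows that
\begin{equation}\label{zeros}
\Lambda_1(\theta_i)=0,\qquad i=1,\dots,n .
\end{equation}
For given $(p,\kappa)$ there are only finitely many such $Q$-systems. Therefore $Z$ projects onto a dense set of parameters, and points with generic $(p,\kappa)$ accumulate at our solution.

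Now take a mixed block with $W'$ at position $i$. Let $\theta_j\to\infty$ for all $j\neq i$. By \eqref{fusion},
\[
t_1(\theta_i)\prod_{j\ne i}(\theta_i-\theta_j)^{-2}\longrightarrow-\str_0\,g_0(P_{01}+P_{02})=-(g\otimes1+1\otimes g),
\]
acting on that factor $W'$. The eigenvalues are $-2$, $-1-\kappa$ and $-2\kappa$. They are non-zero for generic $\kappa$, and also for $\kappa=1$. So $t_1(\theta_i)$ is invertible on this block for generic parameters.

By \eqref{zeros}, the eigenvalue of a generic point of $Z$ cannot occur in a mixed block. It occurs in the pure block, and by continuity the same is true for our solution.

\subsection{Regular roots}

Let $Q=\prod_j(u-x_j)$ and $Y=\prod_a(u-y_a)$ be built from regular roots of \eqref{BE}, and let $n=(L-M)/2$. The first set of equations says that
\begin{equation}\label{polyBE}
Q\ \ \text{divides}\ \ (u+1)^nY^+Q^{--}+(u-1)^nY^-Q^{++}.
\end{equation}
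We construct $\tilde Q$ as in \cite{PS}. The function $\varphi Y/(Q^+Q^-)$ has at most simple poles. By \eqref{polyBE}, its residues at $x_k+\frac12$ and $x_k-\frac12$ are opposite. It can therefore be written as $r^--r^+$, where $r$ is rational with at most simple poles at the $x_k$. Then $\tilde Q=rQ$ is a polynomial and $\Wr=\varphi Y$.

Condition \eqref{S3} follows from \eqref{TQ} and \eqref{polyBE}. The equations for the $y_a$ give \eqref{S2} for $Q$. It then holds for $\tilde Q$ too, because $Y$ divides $\Wr$ and is coprime to $Q^-$. The last equation in \eqref{BE} is \eqref{S4} for $Q$, and $T(0)=0$ extends it to $\tilde Q$. Finally, \eqref{EQ} with $f=Q$ is \eqref{Eroots}. This completes the proof of Theorem 2.

\section{The thermodynamic limit}
\label{sec:tdl}

\subsection{The free energy}

Let us cut the ring and read it from site 1. Denote by $\mathcal W_\ell$ the span of the words of tiles with total length $\ell$. We get the orthogonal decomposition
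\begin{equation}
\mathcal H=\mathcal W_L\ \oplus\ (\mathcal W_{L-1}\otimes\C^2)\ \oplus\ (\mathcal W_{L-2}\otimes s).
\end{equation}
Let $H^o$ act on the words as the open chain $\sum_{i<n}\tilde h_{i,i+1}$.

By the computation of Section \ref{sec:local}, $H-H^o$ consists of the $H_k$ near the cut and the terms $K$ on the first and last tiles. Each of them is a local operator times an orthogonal projector, which fixes the summand and the type of the tile. The number of these terms is bounded, so $\|H-H^o\|$ is bounded uniformly in $L$. Hence the two partition functions agree up to a bounded factor.

It follows that $\sum_Lt^L\,\mathrm{Tr}\,e^{-\beta H+hS^z}$ converges for the same $t>0$ as
\begin{equation}
\sum_nt^{2n}\,\mathrm{Tr}_{W^{\otimes n}}\,t^Me^{-\beta\sum_{i<n}\tilde h_{i,i+1}+hS^z}.
\end{equation}
This series converges for $t^2\Xi(t)<1$ and diverges for $t^2\Xi(t)>1$. The function $t^2\Xi(t)$ is continuous and increases strictly from $0$ to $\infty$. The free energy density of a finite range Hamiltonian exists, so Theorem 3 follows.

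For example, $\beta=h=0$ gives $3t^2+2t^3=1$, with the root $t=1/2$.

\subsection{The antiferromagnetic ground state}
\label{sec:gs}

Here we assume the string hypothesis. The twist does not affect the root densities, so we can use the analysis of \cite{FPT}. Their rapidities are $ix_j$ and $iy_a$, and their energy is $-E/2$.

Let $\rho$ be the density of the roots $iy_a$, and $\rho^h_2$ the density of holes for the 2-strings, both per tile. Equation (7) of \cite{FPT}, together with $2L=4n+2M$, gives
\begin{equation}
\frac{2L-E}{n}=\int\varepsilon(\mu)\rho(\mu)\,d\mu+2\pi\int\frac{\rho^h_2(\mu)}{\cosh\pi\mu}\,d\mu ,
\end{equation}
where
\begin{equation}
\varepsilon(\mu)=2-4\int_0^\infty\frac{\cos k\mu}{e^{3k/2}+e^{k/2}}\,dk\ \ge\ \varepsilon(0)=2\pi-6>0 .
\end{equation}
Both contributions are non-negative.

This leads to the following predictions for $-H$. The ground state energy is $-2$ per site. The ground states contain no trimers and correspond to the two dimer coverings, so translation invariance is broken. On each covering we find the gapless Takhtajan-Babujian chain, with central charge $3/2$. A domain wall between the coverings costs at least $2\pi-6\approx0.283$.

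\appendix

\section{Examples}
\label{app}

\paragraph{Small volumes.} For $L=4$ there are two tilings, and $\tilde H=2\tilde h$ on each. The spins $2,1,0$ have the energies $0,4,12$. By Theorem 1, $H$ has the level 12 twice, the level 4 six times, and eight zero modes.

For $L=5$, \eqref{hexp} gives $E=2-2\cos2P$ for spin $3/2$ and $E=8+4\cos2P$ for spin $1/2$, with $P\in\frac{2\pi}5\mathbb Z$. The spin $3/2$ multiplet with $P=0$ is replaced by the fully polarized one.

The sums of the levels are 48 and 120. They agree with $\mathrm{Tr}\,H=\frac34L\,2^L$.

\paragraph{The special branches.} Set $z_j^2=(x_j-1)/(x_j+1)$ and $z_j=e^{ip_j}$. Then \eqref{Eroots} becomes $\sum_j4\sin^2p_j$. For $M=0$ the first line of \eqref{BE} reads
\[
z_k^L\prod_{j\ne k}\frac{x_k-x_j+1}{x_k-x_j-1}=1 .
\]
These are the equations found in \cite{PV} for the product branches.

\paragraph{A branch with trimers.} If $M=N$ and $\kappa\ne1$, then $Y\propto Q^+-\kappa Q^-$. Substituting this into \eqref{polyBE} we get the free quantization condition
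\[
z_k^{L-N}=\kappa^{-1}.
\]
For $L=16$, $N=2$ and $\omega=e^{i\pi/4}$ it is solved by $p_1=3\pi/56$ and $p_2=11\pi/56$, which also satisfy the momentum condition. These are the closed forms of the rapidities $0.985871+0.167506\,i$ and $0.815561+0.578671\,i$. They were obtained numerically in \cite{PV} for the level $E\approx1.451675$.

\end{document}
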